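\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bC}{\mathbb{C}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A Direct Approach to Normal Limits of Nilpotents]
{A Direct Approach to Normal Limits of Nilpotent Operators
in Purely Infinite C$^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We will give a short proof of Skoufranis's description of the normal operators
that are limits of nilpotent operators in a unital, simple, purely infinite
C$^*$-algebra. The proof needs neither Lin's theorem on approximation by normal
operators with finite spectra, nor real rank zero, nor K-theory, nor any
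previously known example of a normal limit of nilpotents. Two computations with
$2\times 2$ operator matrices take their place.
\end{abstract}

\maketitle

\section{Introduction}

The study of norm limits of nilpotent operators goes back to the seventh of
Halmos's ten problems \cite{Hal}. On a separable, infinite dimensional Hilbert
space, Herrero \cite{He} showed that a normal operator is such a limit exactly
when its spectrum is connected and contains zero (see \cite{Had} for an
elementary proof), and Apostol, Foia\c{s}, and Voiculescu \cite{AFV} treated
arbitrary operators. Skoufranis found the analogue of Herrero's theorem for
purely infinite C$^*$-algebras, where an index condition appears.

\begin{thm}[Theorem 2.8 in \cite{Sk1}]\label{main}
For a normal element $N$ of a unital, simple, purely infinite C$^*$-algebra $\A$,
these conditions are equivalent:
\begin{enumerate}
\item $N$ is a norm limit of nilpotent elements of $\A$.
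\item $N$ is a norm limit of quasinilpotent elements of $\A$.
\item $\sigma(N)$ is a connected set containing $0$, and
$\lambda-N\in\A_0^{-1}$ whenever $\lambda\notin\sigma(N)$.
\end{enumerate}
\end{thm}

That (1) implies (2) is immediate. That (2) implies (3) is well known (see
\cite{Sk1}), and we recall the reason.

\begin{lem}\label{necessary}
In a unital C$^*$-algebra, a limit $N$ of quasinilpotent elements $M_k$ satisfies
condition \textup{(3)}.
\end{lem}

\begin{proof}
The invertible group is open, so $0\in\sigma(N)$. If $\sigma(N)$ were
disconnected, $N$ would have a non-zero Riesz idempotent
$\frac{1}{2\pi i}\int_\gamma(z-N)^{-1}dz$ with $\gamma$ not winding around $0$.
This is impossible, as it is the limit of the corresponding integrals for $M_k$,
which vanish. If $\lambda\notin\sigma(N)$, then $\lambda\neq0$ and the path
$\lambda-\tau M_k$, $0\le\tau\le1$, shows that $\lambda-M_k\in\A_0^{-1}$. For
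large $k$ the segment from $\lambda-M_k$ to $\lambda-N$ also consists of
invertible elements.
\end{proof}

The substance of Theorem \ref{main} is that (3) implies (1). The proof in
\cite{Sk1} (see also the exposition \cite{Cr}) begins by invoking the following
result of Lin.

\begin{thm}[Theorem 4.4 in \cite{Li}]\label{lin}
A normal element $N$ of a unital, simple, purely infinite C$^*$-algebra $\A$ is a
limit of normal elements with finite spectra precisely when
$\lambda-N\in\A_0^{-1}$ for all $\lambda\notin\sigma(N)$.
\end{thm}

It then removes the eigenvalues one at a time, using almost nilpotent positive
matrices derived from Kahan's estimates \cite{Ka}. A second proof, in \cite{Sk2},
passes through a classification of closed similarity orbits that also relies on
Theorem \ref{lin}. Friis and R{\o}rdam \cite{FR} later gave another approach to
Lin's theorem, but it remains a substantial result.

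We will use none of these tools. Apart from the functional calculus and the
Cauchy--Pompeiu formula, the only input is the standard characterization of pure
infiniteness recalled in Section \ref{sec:pi}. The saving comes from giving up
normality at once. The closure of the nilpotents is invariant under similarity,
so it is enough to break the spectrum into small pieces by a \emph{non-normal}
perturbation, and such a perturbation can be written down directly.

Section \ref{sec:proper} will show that any element satisfying (3), normal or
not, is nearly nilpotent once suitable scalar direct summands are added.
Section \ref{sec:pi} will show that a normal element absorbs these summands.

Several of the devices are classical. Lemma \ref{disc} uses Rota's shift model
\cite{Rota}, in the spirit of the nilpotent approximations of Apostol and Salinas
\cite{AS}. Lemma \ref{rational} combines the usual proof of the
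Hartogs--Rosenthal theorem \cite{HR} with the shift realization of linear systems
theory \cite{Fu}. Grids are used to break up spectra in \cite{FR} and \cite{Sk1},
and Lemma \ref{absorb} is a standard kind of absorption argument. What we believe
to be new is the use of a Schur complement in place of Theorem \ref{lin}, and of
Definition \ref{class} in place of the special matrices and the recursion.

\begin{nota}
We adopt these conventions for a unital C$^*$-algebra $\A$.
\begin{itemize}
\item $\A_0^{-1}$ is the component of $1$ in the invertible group. It is path
connected.
\item $D(\mu,r)$ is the open disk with centre $\mu$ and radius $r$.
\item A \emph{module} is a right Hilbert $\A$-module $P\A^n$, where
$P\in\mathcal{M}_n(\A)$ is a projection. \emph{Operators} between modules are
given by matrices over $\A$, with the C$^*$-norm. Thus the operators on the
module $\A$ are the elements of $\A$. The range of an idempotent operator is a
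module, since it is also the range of a projection.
\item $\cong$ denotes unitary equivalence, and scalars stand for multiples of the
identity.
\end{itemize}
\end{nota}

\section{Properly Infinite C$^*$-Algebras}\label{sec:proper}

In this section $\A$ is any unital C$^*$-algebra containing isometries $s$ and
$t$ with $s^*t=0$. Let $G:=(1-ss^*)\A$. Then $\A=s\A\oplus G\cong\A\oplus G$, so
\begin{equation}\label{G}
\A\cong\A\oplus G^n\qquad\text{for all }n.
\end{equation}
Moreover $t$ is an isometry from $\A$ into $G$, so every module may be regarded
as an orthogonal summand of some $G^k$.

For the whole section, fix $\epsilon>0$ and a compact connected set
$X\subseteq\bC$ containing $0$.

\begin{defn}\label{class}
A \emph{padding} is a finite direct sum $\bigoplus_jZ_j$, where $Z_j$ is an
operator on some $G^{n_j}$ and $\|Z_j-\mu_j\|\le\epsilon$ for some $\mu_j\in X$.
Let $\cN$ be the class of operators $T$ on modules such that, for every
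$\delta>0$, there is a padding $Z$ for which $T\oplus Z$ is within $\delta$ of a
nilpotent operator.
\end{defn}

The point is that $\delta$ tends to zero while $\epsilon$ stays fixed. Errors of
size $\epsilon$ occur only in separate direct summands, so they never accumulate.

\begin{lem}\label{formal}
An operator $T$ belongs to $\cN$ in each of these cases:
\begin{enumerate}
\item[(a)] $T$ is similar to a member of $\cN$.
\item[(b)] $T$ is block upper triangular with diagonal blocks in $\cN$.
\item[(c)] For every $\delta>0$ there is a padding $Z$ such that $T\oplus Z$ is
within $\delta$ of a member of $\cN$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), if $R$ implements the similarity, then conjugation by $R\oplus1$ leaves
the padding unchanged and multiplies distances by at most a constant independent
of the padding. For (b), pad each diagonal block, and note that a triangular
matrix with nilpotent diagonal blocks is nilpotent. Part (c) holds because a
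direct sum of two paddings is a padding.
\end{proof}

Our first computation deals with operators whose spectra are small. It is here
that the connectedness of $X$ is used.

\begin{lem}\label{disc}
If $T$ is an operator on a module $E$ and $\sigma(T)\subseteq D(\mu,\epsilon)$
for some $\mu\in X$, then $T\in\cN$.
\end{lem}

\begin{proof}
Let $X_0$ be the set of $\mu\in X$ such that the scalar operator $\mu$ on every
module lies in $\cN$. Clearly $0\in X_0$. It suffices to prove the lemma for
$\mu\in X_0$. Indeed, applying that case to scalar operators shows that $X_0$
contains $X\cap D(\mu,\epsilon)$ for each $\mu\in X_0$. Hence $X_0$ is open and
closed in $X$, and $X_0=X$.

So let $\mu\in X_0$ and $0<\delta<1$. The spectral radius of
$S:=(T-\mu)/\epsilon$ is less than one, so $\|S^n\|\le\delta^2$ for some $n$.
Regard $E$ as a summand of $G^k$, let $F:=(G^k)^n$, and define $V:E\to F$ and
$L:F\to F$ by
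\[
Vx:=(x,Sx,\dots,S^{n-1}x),\qquad L(y_1,\dots,y_n):=(y_2,\dots,y_n,0).
\]
Then $\|LV-VS\|\le\delta^2$ and $V^*V\ge1$. Thus $W:=(V^*V)^{-1}V^*$ is a
contraction with $WV=1$, and $P:=1-VW$ is a projection with $PV=0$ and $WP=0$.
The operator
\[
\Theta:E\oplus F\to F\oplus(1-P)F,\qquad \Theta(x,y):=(Vx+\delta Py,\,(1-P)y),
\]
has inverse $(u,v)\mapsto(Wu,\,\delta^{-1}Pu+v)$, and
\[
R:=\Theta^{-1}(L\oplus0)\Theta
=\begin{pmatrix}S&0\\0&PLP\end{pmatrix}
+\begin{pmatrix}W(LV-VS)&\delta\,WLP\\ \delta^{-1}P(LV-VS)&0\end{pmatrix}.
\]
The last matrix has norm at most $2\delta$. Hence $T\oplus(\mu+\epsilon PLP)$ is
within $2\epsilon\delta$ of $\mu+\epsilon R$. Now $\mu+\epsilon PLP$ is a
padding. Also $\mu+\epsilon R\in\cN$ by Lemma \ref{formal}(a) and (b), since it
is similar to $\mu+\epsilon(L\oplus0)$, which is upper triangular with every
diagonal block equal to $\mu$. Therefore $T\in\cN$ by Lemma \ref{formal}(c).
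\end{proof}

To reduce to Lemma \ref{disc} we will remove a grid from the spectrum. This
requires one fact about scalar matrices.

\begin{lem}\label{rational}
Let $\Gamma\subseteq\bC$ be a closed set of area zero, let $\varphi$ be a smooth
function with compact support in $D(\mu,\rho)$, and let $\delta>0$. There are a
matrix $J\in\mathcal{M}_n(\bC)$, a row $b$, and a column $c$ such that
$\|J-\mu\|\le\rho$, $\|b\|,\|c\|\le\delta$, $\sigma(J)\cap\Gamma=\emptyset$, and
\[
|b(z-J)^{-1}c-\varphi(z)|\le\delta\qquad\text{for all }z\in\Gamma.
\]
\end{lem}

\begin{proof}
After an affine change of variable we may assume that $\mu=0$, $\rho=1$, and
$\delta<1$. Let $\mathbb{T}$ be the unit circle. The Cauchy--Pompeiu formula
states that
\[
\varphi(z)=\frac1\pi\int_{\operatorname{supp}\varphi}
\frac{\bar\partial\varphi(w)}{z-w}\,dA(w)\qquad\text{for all }z\in\bC.
\]
For every Borel set $Y$ we have
$\int_Y|z-w|^{-1}dA(w)\le2\sqrt{\pi\operatorname{area}(Y)}$, the extreme case
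being a disk centred at $z$. So deleting a sufficiently thin open neighbourhood
of $\Gamma$ from the domain of integration causes a uniformly small error. What
remains is a compact set at positive distance from $\Gamma\cup\mathbb{T}$, so the
Riemann sums over it converge uniformly for $z\in\Gamma\cup\mathbb{T}$. We obtain
distinct points $w_1,\dots,w_n\in D(0,1)\setminus\Gamma$ and scalars $\alpha_k$
such that, with $e_k(z):=(z-w_k)^{-1}$ and $f:=\sum_k\alpha_ke_k$,
\[
|f-\varphi|\le\delta^2\quad\text{on }\Gamma\cup\mathbb{T}.
\]

Let $H$ be the span of the linearly independent functions $e_k$ in
$L^2(\mathbb{T})$, with normalized arc length. Since $\varphi$ vanishes on
$\mathbb{T}$, we have $\|f\|_2\le\delta^2$. Define linear maps $J:H\to H$ and
$\beta:H\to\bC$ by $Je_k:=w_ke_k$ and $\beta(e_k):=1$. Then
\[
\beta\big((z-J)^{-1}f\big)=f(z)\qquad\text{for all }z\in\Gamma.
\]
For $h\in H$ and $\zeta\in\mathbb{T}$ we have
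$\zeta h(\zeta)=(Jh)(\zeta)+\beta(h)$. Each
$e_k(\zeta)=\sum_{j\ge0}w_k^j\zeta^{-j-1}$ is orthogonal to the constants, so
\[
\|h\|_2^2=\|Jh\|_2^2+|\beta(h)|^2.
\]
Hence $\|J\|\le1$ and $\|\beta\|\le1$. Take $b:=\delta\beta$ and
$c:=\delta^{-1}f$, and write $J$, $b$, and $c$ in an orthonormal basis of $H$.
\end{proof}

We come to the second computation. The index condition lets us change $z-T$ into
a function that is invertible along a whole grid, and Lemma \ref{rational}
realizes this function approximately as a Schur complement.

\begin{prop}\label{cut}
If $T\in\A$ and $z-T\in\A_0^{-1}$ for all $z\notin X$, then $T\in\cN$.
\end{prop}

\begin{proof}
Let $\rho:=\epsilon/3$, and let $\Gamma$ be a grid of lines, passing through $0$,
that divides $\bC$ into squares of diameter less than $\rho$. Let $K$ be the
union of the finitely many closed edges of these squares that meet $X$.

Define a continuous map $\Phi:\Gamma\to\A_0^{-1}$ as follows. On the closed edges
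that miss $X$, let $\Phi(z):=z-T$. At any vertex not yet assigned a value, let
$\Phi:=1$. Along each remaining edge, join the values at its ends by a path in
$\A_0^{-1}$. As $\|\Phi(z)^{-1}\|$ is continuous and vanishes at infinity, there
is an $m>0$ such that every element at distance less than $m$ from $\Phi(\Gamma)$
is invertible.

The continuous function $g(z):=z-T-\Phi(z)$ vanishes on $\Gamma\setminus K$.
Cover $K$ by open sets $U_1,\dots,U_\ell$ so small that
$U_j\subseteq D(\mu_j,\rho)$ for some $\mu_j\in X$, and $\|g-a_j\|\le m/2$ on
$U_j\cap\Gamma$ for some $a_j\in\A$. Choose smooth functions $\varphi_j\ge0$,
compactly supported in $U_j$, whose sum is at most $1$ everywhere and equals $1$
on $K$. Then $g=\sum_j\varphi_jg$, so
\begin{equation}\label{partition}
\Big\|g(z)-\sum_j\varphi_j(z)a_j\Big\|\le\frac m2\qquad\text{for all }z\in\Gamma.
\end{equation}

Now let $\delta>0$. Apply Lemma \ref{rational} to each $\varphi_j$ to obtain
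$J_j$, $b_j$, and $c_j$, and let these scalar matrices act between direct sums of
copies of $G$. Define
\[
J:=\bigoplus_jJ_j,\quad
B:=\begin{pmatrix}a_1t^*b_1&\cdots&a_\ell t^*b_\ell\end{pmatrix},\quad
C:=\begin{pmatrix}c_1t\\ \vdots\\ c_\ell t\end{pmatrix},\quad
T_\delta:=\begin{pmatrix}T&B\\C&J\end{pmatrix}.
\]
Then $J$ is a padding. Since $\ell$ and the $a_j$ do not depend on $\delta$, we
have $\|T_\delta-T\oplus J\|\to0$ as $\delta\to0$. By Lemma \ref{formal}(c), it
suffices to show that $T_\delta\in\cN$ for all small $\delta$.

For $z\in\Gamma$ the operator $z-J$ is invertible, and its Schur complement in
$z-T_\delta$ is
\[
z-T-B(z-J)^{-1}C=\Phi(z)+g(z)-\sum_j\big(b_j(z-J_j)^{-1}c_j\big)a_j.
\]
By \eqref{partition}, this is within $m/2+\delta\sum_j\|a_j\|$ of $\Phi(z)$. So
for small $\delta$ it is invertible for every $z\in\Gamma$, and therefore
$\sigma(T_\delta)\cap\Gamma=\emptyset$.

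On the set where $\dist(z,X)\ge2\rho$, the resolvent of $T$ is bounded and
$\|(z-J)^{-1}\|\le1/\rho$. Hence $\sigma(T_\delta)$ also misses this set for small
$\delta$. Thus $\sigma(T_\delta)$ is covered by finitely many disjoint open
squares, each contained in a disk $D(\mu,3\rho)=D(\mu,\epsilon)$ with $\mu\in X$.
By the Riesz decomposition, $T_\delta$ is similar to a finite direct sum of
operators, each with spectrum in one of these squares. Lemma \ref{disc} and
Lemma \ref{formal}(a) and (b) now give $T_\delta\in\cN$.
\end{proof}

\section{Purely Infinite C$^*$-Algebras}\label{sec:pi}

It remains to dispose of the padding. From now on $\A$ is unital, simple, and
purely infinite. We use this in the following standard form (Theorem V.5.5 in
\cite{Da} or Proposition 4.1.1 in \cite{Ror}): $\A\neq\bC$, and for each non-zero
positive $a\in\A$ there is an $x\in\A$ with $x^*ax=1$.

If $a_1,\dots,a_k$ are non-zero, positive, and pairwise orthogonal, then applying
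this to each $a_j^2$ gives isometries $s_j\in a_j\A$, and their ranges are
orthogonal. Since $\A\ne\bC$, the functional calculus provides such a pair
$a_1,a_2$. Hence Section \ref{sec:proper} applies to $\A$, and we fix $G$ as
there.

The next lemma is the only place where normality is needed.

\begin{lem}\label{absorb}
Let $N\in\A$ be normal, let $\mu_1,\dots,\mu_k\in\sigma(N)$, and let $\Lambda$ be
the operator $\bigoplus_j\mu_j$ on $\bigoplus_jG^{n_j}$. For every $\epsilon>0$
there is an $N'\in\A$ such that $\|N-N'\|\le\epsilon$ and
$N'\cong N'\oplus\Lambda$.
\end{lem}

\begin{proof}
By merging summands we may assume that the $\mu_j$ are distinct. Choose
$h\in C(\sigma(N))$ such that $|h(z)-z|\le\epsilon$ everywhere and $h=\mu_j$ on a
relatively open neighbourhood $U_j$ of each $\mu_j$. The $U_j$ are then disjoint.
Let $N':=h(N)$. Choose non-zero functions $f_j\ge0$ in $C(\sigma(N))$ supported
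in $U_j$, and isometries $s_j\in f_j(N)\A$. These have orthogonal ranges, and
\[
N's_j=\mu_js_j,\qquad (N')^*s_j=\overline{\mu_j}s_j.
\]
So the modules $s_j\A\cong\A$ reduce $N'$, and $N'$ acts on $s_j\A$ as the scalar
$\mu_j$. By \eqref{G}, enlarging each $s_j\A$ to $s_j\A\oplus G^{n_j}$, with the
same scalar acting, does not change the unitary equivalence class of $N'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Lemma \ref{necessary}, we need only show that (3) implies (1). Assume
(3) and let $\epsilon>0$. By Proposition \ref{cut} with $X:=\sigma(N)$, there is
a padding $Z$ such that $N\oplus Z$ is within $\epsilon$ of a nilpotent operator.
By definition, $Z$ is within $\epsilon$ of an operator $\Lambda$ as in
Lemma \ref{absorb}. Let $N'$ be given by that lemma. Then $N'\oplus\Lambda$ is
within $2\epsilon$ of a nilpotent operator, and hence so is the unitarily
equivalent operator $N'$. Therefore $N$ is within $3\epsilon$ of a nilpotent
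element of $\A$.
\end{proof}

\end{document}
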